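\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Pf}{\noindent{\bf Proof}:\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eis}{\mathrm{Eis}}
\def\cite#1{{\bf[#1]}}
\begin{document}

\title{Counting Isoscattering Congruence Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper, we determine exactly when two congruence surfaces are isoscattering, and we find how many can be isoscattering at once. We then find how many remain when the eigenvalues are prescribed.

A {\em congruence surface} is a quotient $\Gamma\backslash\HH^2$, where $\Gamma\subset SL(2,\Z)$ contains $-I$ and some principal congruence subgroup $\Gamma(N)$. Cone points are allowed, although the families we construct have none. Let $\varphi_\Gamma(s)$ be the determinant of the scattering matrix. The multiplicity of a scattering pole is measured by the order of $\varphi_\Gamma$. Accordingly, we call two surfaces {\em isoscattering} if their determinants have the same zeros and poles. We call them {\em isospectral} if they have the same $L^2$ eigenvalues, with multiplicities.

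Guillemin asked whether distinct congruence surfaces can be isoscattering. Brooks and Davidovich \cite{BD} produced a pair by the method of Sunada \cite{Su}, which Zelditch \cite{Zel} had carried over to scattering. Put
$$L(x)=\frac{(\log x)^2}{\log\log x},\qquad
K(x)=\left(\frac{\log x}{\log\log x}\right)^2 .$$
We will show:

\begin{Th}\label{scat}
The largest family of pairwise non-isometric, isoscattering congruence surfaces of area at most $x$ has
$$\exp\left(\Big(\frac{3-2\sqrt2}{8}+o(1)\Big)L(x)\right)$$
members. This growth is attained by families of smooth, mutually homeomorphic surfaces.
\end{Th}

By Goldfeld, Lubotzky and Pyber \cite{GLP}, the number of all congruence subgroups of index at most $x$ is given by the same formula with $4$ in place of $8$. So, on the logarithmic scale, a single set of poles is shared by the square root of the total number.

Sunada's method preserves the eigenvalues, and for that reason it cannot produce families of this size:

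\begin{Th}\label{spec}
There are constants $c,C>0$ such that, for large $x$, the largest family of pairwise non-isometric, isospectral congruence surfaces of area at most $x$ has between $e^{cK(x)}$ and $e^{CK(x)}$ members.
\end{Th}

Since $K=o(L)$, the surfaces in Theorem \ref{scat} may be chosen so that no two are isospectral.

Theorem \ref{scat} rests on a necessary and sufficient replacement for Sunada's condition. Let $P_N$ be the set of primitive vectors in $(\Z/N)^2$, with $P_1$ a point. The cusps of $\Gamma$ are the orbits $\Gamma\backslash P_N$. For a prime $p$, let $N^{(p)}$ be the prime-to-$p$ part of $N$, and set
$$C^{(p)}_\Gamma=\Gamma\backslash P_{N^{(p)}}.$$
This is the set of cusps of $\Gamma\cdot\Gamma(N^{(p)})$, a group which does not depend on the choice of $N$. Scalar multiplication by $p$ permutes $C_\Gamma^{(p)}$.

\begin{Th}\label{crit}
The congruence surfaces defined by $\Gamma_1$ and $\Gamma_2$ are isoscattering if and only if, for every prime $p$, multiplication by $p$ has the same cycle structure on $C^{(p)}_{\Gamma_1}$ and on $C^{(p)}_{\Gamma_2}$.
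\end{Th}

The determinant formula behind Theorem \ref{crit} extends that of Huxley \cite{Hu} for $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma(N)$. For the general expression in terms of $L$-functions, up to local factors, see Reznikov \cite{Re}. The local factors are essential here. From \cite{GLP} we take a theorem on abelian groups, stated in \S 3, and the idea of choosing primes by the Bombieri--Vinogradov theorem.

Brooks, Gornet and Gustafson \cite{BGG} found isospectral families of $g^{c\log g}$ closed surfaces of genus $g$. Theorem \ref{spec} shows that this rate is impossible for congruence surfaces. A lower bound of the shape $e^{cK(x)}$ was obtained by Belolipetsky and Linowitz \cite{BL} for locally symmetric spaces of higher rank, so the main point of Theorem \ref{spec} is the upper bound. See Katz and McReynolds \cite{KM} for other recent work on isospectral congruence manifolds.

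We do not find the exact constant in Theorem \ref{spec}, and we do not solve the inverse scattering problem for non-congruence surfaces.

\section{Cusps and the Scattering Determinant}

Suppose that $\Gamma$ has $h$ cusps. Define
$$Z_\Gamma(s)=\prod_p\prod_{\sigma}\big(1-p^{-|\sigma|s}\big)^{-1},\qquad
Z^*_\Gamma(s)=\big(\pi^{-s/2}\Gamma(s/2)\big)^hZ_\Gamma(s),$$
where $\sigma$ runs over the cycles of $p$ on $C^{(p)}_\Gamma$, and $|\sigma|$ is the length of $\sigma$. The condition in Theorem \ref{crit} says precisely that $Z_{\Gamma_1}=Z_{\Gamma_2}$.

\begin{Th}\label{det}
$Z_\Gamma$ is a product of $h$ Dirichlet $L$-functions, not necessarily primitive. For some $b>0$,
$$\varphi_\Gamma(s)=\pm\, b^{1-2s}\,\frac{Z^*_\Gamma(2-2s)}{Z^*_\Gamma(2s)} .$$
\end{Th}

\Pf For $v=(m,n)^t$, put $Q_z(v)=|m-nz|^2/\mathrm{Im}\,z$. Then $Q_{\gamma z}(\gamma v)=Q_z(v)$ for $\gamma\in SL(2,\Z)$. Let $W$ be the space of $\Gamma$-invariant functions on $P_N$. For $g\in W$, set
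$$\Eis(g,s)=\sum_{v\in\Z^2\ \mathrm{primitive}}g(v)\,Q_z(v)^{-s}.$$
If $g$ is the indicator function of a cusp $a$ of width $w_a$, this is $2w_a^s$ times the usual Eisenstein series at $a$. The functional equation of Eisenstein series \cite{Iw} therefore reads $\Eis(g,s)=\Eis(\Psi(s)g,1-s)$, for a unique meromorphic family of operators $\Psi(s)$ on $W$, and
\begin{equation}\label{psi}
\det\Psi(s)=\varphi_\Gamma(s)\prod_a w_a^{2s-1}.
\end{equation}

We split $W$ into pieces on which $\Psi$ can be written down. On functions on $(\Z/d)^2$, the transform
$$\hat g(u)=\frac1d\sum_v g(v)\,e^{2\pi i\det(v,u)/d}$$
is an involution, and it commutes with $SL(2,\Z)$. Let $\widetilde W_d$ consist of the $g$ for which both $g$ and $\hat g$ vanish off $P_d$. The condition on $\hat g$ says that $g$ sums to zero on each fiber of reduction to $(\Z/(d/p))^2$, for each prime $p\mid d$.

Thus $\widetilde W_{p^k}$ is the orthogonal complement, among the functions on $P_{p^k}$, of those pulled back from $P_{p^{k-1}}$. Also $\widetilde W_{dd'}=\widetilde W_d\otimes\widetilde W_{d'}$ for coprime $d,d'$. Writing $W_d$ for the $\Gamma$-invariant part of $\widetilde W_d$, we conclude that pull-back gives
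\begin{equation}\label{dec}
W=\bigoplus_{d\mid N}W_d,\qquad
\{\hbox{functions on }C_\Gamma^{(p)}\}=\bigoplus_{d\mid N,\ p\nmid d}W_d .
\end{equation}

Define an operator on $W_d$ by
$$(D_d(s)g)(v)=\sum_{n\ge1,\ (n,d)=1}g(nv)\,n^{-s}.$$
Writing each non-zero integer vector as a positive multiple of a primitive one, we have for $g\in W_d$
$$\sum_{v\in\Z^2-0}g(v)Q_z(v)^{-s}=\Eis(D_d(2s)g,s).$$
Put $\theta_g(t)=\sum_{v\in\Z^2}g(v)e^{-\pi tQ_z(v)/d}$. Since $Q_z$ has determinant $1$ and $g$ is even, Poisson summation gives $\theta_g(t)=t^{-1}\theta_{\hat g}(1/t)$. Take Mellin transforms, and set $c_d(s)=(d/\pi)^s\Gamma(s)$. The result is
$$c_d(s)\,\Eis(D_d(2s)g,s)=c_d(1-s)\,\Eis(D_d(2-2s)\hat g,1-s).$$
Hence $\Psi(s)$ preserves $W_d$, and its determinant there is
\begin{equation}\label{piece}
\pm\left(\frac{c_d(1-s)}{c_d(s)}\right)^{\dim W_d}\frac{\det D_d(2-2s)}{\det D_d(2s)} .
\end{equation}

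Diagonalizing the action of $(\Z/d)^*$ shows that $\det D_d(s)$ is a product of $\dim W_d$ Dirichlet $L$-functions of modulus $d$. By (\ref{dec}), the Euler factor at $p$ of $\prod_d\det D_d(s)$ is $\det(1-p^{-s}\langle p\rangle)^{-1}$, where $\langle p\rangle$ is the permutation matrix of $p$ on $C^{(p)}_\Gamma$. So this product is $Z_\Gamma(s)$. Now multiply (\ref{piece}) over $d$ and use (\ref{psi}). \qed

We can now prove Theorem \ref{crit}. If the cycle structures agree, then so do $h$ and $Z$, and the surfaces are isoscattering.

Conversely, suppose that they are isoscattering, and put $R=Z^*_{\Gamma_1}/Z^*_{\Gamma_2}$. By Theorem \ref{det}, the divisor of $R$ is invariant under $s\mapsto2-s$. Dirichlet $L$-functions have no zeros or poles in $\mathrm{Re}\,s\ge1$, except possibly for a pole at $1$. So the divisor of $R$ is supported at $1$. As $R$ has order at most one,
$$R(s)=(s-1)^me^{\alpha+\beta s}.$$
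Let $s\to+\infty$. Stirling's formula shows that the two surfaces have equally many cusps. Then $R=Z_{\Gamma_1}/Z_{\Gamma_2}$ tends to $1$, which forces $R\equiv1$. This proves Theorem \ref{crit}.

\medskip
As an example, let $p\ge5$. Identify $\F_p^2$ with $\F_{p^2}$, and let $\Gamma$ be the inverse image of the group of elements of norm one, a non-split Cartan subgroup of $SL(2,\F_p)$. The norm identifies the cusps with $\F_p^*$, on which a scalar $t$ acts by $t^2$. The cusps of $\pm\Gamma_1(p)$ form two copies of $\F_p^*/\pm1$, which is the same action. For both groups $C^{(p)}$ is a point. So the two surfaces are isoscattering. For $p=13$ they are smooth, with twelve ends, and of genus $8$ and $2$.

\section{Subgroups of $SL(2,\Z/N)$}

In this section, we reduce both counting problems to questions about abelian groups. The area of $\Gamma\backslash\HH^2$ is $\pi/3$ times the index of $\Gamma$, so from now on we let $x$ bound the index. We begin with three elementary lemmas.

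\begin{Lm}\label{iso}
At most $N^9$ of the groups $\Gamma\supset\pm\Gamma(N)$ give surfaces isometric to a given one.
\end{Lm}

\Pf Suppose that $\Gamma'=g\Gamma g^{-1}$, with $g\in PGL(2,\mathbb R)$. Then $g$ preserves $\mathbb{Q}\cup\{\infty\}$, so we may write $g=k_1\,\mathrm{diag}(n,1)\,k_2$ with $k_i\in GL(2,\Z)$ and $n$ a positive integer. Since $g\Gamma(N)g^{-1}$ is integral, $n$ divides $N$. Since $\Gamma$ and $\Gamma'$ both contain $\Gamma(N)$, the group $\Gamma'$ is determined by $\Gamma$, by $n$, and by $k_1,k_2$ mod $N$. \qed

\begin{Lm}\label{lift}
Let $A$ be an abelian normal subgroup, with $\rho$ generators, of a finite group $X$. Let $V\subset A$ and $F\subset X/A$ be subgroups, and suppose that each composition factor of $F$ is generated by two elements. Then at most $|A|\,|F|^{2\rho}$ subgroups of $X$ meet $A$ in $V$ and have image $F$.
\end{Lm}

\Pf If there are any such subgroups, then $A/V$ is an $F$-module, and they correspond to the cocycles in $Z^1(F,A/V)$. So it is enough to show that $|H^1(F,M)|\le|F|^{2\rho}$ for each finite module $M$ with $\rho$ generators as a group. The inflation-restriction sequence reduces this to the case where $F$ is simple. In that case $H^1(F,M)$ is a subquotient of $M^2$ which is killed by $|F|$. \qed

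The composition factors which occur below are cyclic, $A_5$ or $PSL(2,\F_p)$, so the hypothesis on $F$ will always hold.

\begin{Lm}\label{flip}
Let $T$ be a product of $\rho$ finite cyclic groups, and let $w\in\{\pm1\}^\rho$ act on $T$ by inverting coordinates. Fix a subgroup $D$, an integer $\nu\ge1$ and a number $m\ge1$. Then at most $((2\nu)^\rho m)^{2\rho+3}$ subgroups $E\subset T$ satisfy
$$|E|\le m|D|\qquad\hbox{and}\qquad\{t^\nu:t\in D\}\subset\bigcup_w wE .$$
\end{Lm}

\Pf There are at least $|D|\nu^{-\rho}$ elements $t^\nu$. So for some $w$, the group $J=wD\cap E$ has order at least $|D|(2\nu)^{-\rho}$. It has index at most $n=(2\nu)^\rho m$ in both $wD$ and $E$.

A finite abelian group with $\rho$ generators has at most $j^\rho$ subgroups of index $j$, as one sees by descending in steps of prime index. By duality, it has at most $j^\rho$ subgroups of order $j$. Thus there are at most $2^\rho$ choices for $w$, then $n^{\rho+1}$ for $J$, and then $n^{\rho+1}$ for $E/J\subset T/J$. \qed

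Now let $\Gamma$ have index at most $x$, and let $N$ be minimal with $\Gamma(N)\subset\Gamma$. It is known that $N\le x$ (\cite{La}; see also \cite{LS}, Chapter 6). So the number $r$ of primes dividing $N$ is $O(\log x/\log\log x)$. Let $H$ be the image of $\Gamma$ in $SL(2,\Z/N)$, and for $p\mid N$ let $B_p$ be its image in $SL(2,\F_p)$.

We claim that $B_p$ is a proper subgroup when $p\ge7$. By Dickson's list \cite{Di}, $PSL(2,\F_p)$ is not a composition factor of any subgroup of $SL(2,\Z/N^{(p)})$. So if $B_p$ were everything, the elements of $H$ which are trivial mod $N^{(p)}$ would already map onto $SL(2,\F_p)$. For $p\ge5$, no proper subgroup of $SL(2,\Z/p^k)$ does this (\cite{Se}, Chapter IV). Hence $\Gamma$ would contain $\Gamma(N^{(p)})$, contrary to the choice of $N$.

By Dickson's list again, each $B_p$ falls under one of the following cases. In each, we define a quotient $X_p$ of $B_p$, a normal subgroup $A_p$ of $X_p$, and a cyclic group $T_p\supset A_p$. Any choices are made once and for all for each $B_p$.

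\begin{description}
\item{(i)} $p\ge7$, and $B_p$ is upper triangular in some basis. Put $T_p=\F_p^*$, and let $X_p=A_p$ be the group of upper left entries.
\item{(ii)} $p\ge7$, and $B_p$ normalizes a Cartan subgroup $T_p$, of order $p\pm1$. Put $X_p=B_p$ and $A_p=B_p\cap T_p$.
\item{(iii)} $|B_p|\le120$. Put $X_p=B_p$ and $A_p=T_p=1$.
\end{description}

We call $p$ {\em non-split} if we are in case (ii) with $|T_p|=p+1$. We call the other primes in cases (i) and (ii) {\em split}, and for them we identify $T_p$ with $\F_p^*$ by means of an eigenvalue. Elements of $X_p$ have well-defined eigenvalues and traces, and the trace determines an element of $A_p$ up to inversion.

Let $X$, $A$ and $T$ be the products of these groups over $p\mid N$. Write $T=T_s\times T_n$ for the split and non-split parts. With $\nu=120!$, every $\nu$-th power in $X$ lies in $A$. We call $(N,(B_p))$ the {\em type} of $\Gamma$. Each $B_p$ has a bounded number of generators, so there are $x^{O(1)}$ types. Finally, let $H_X$ be the image of $H$ in $X$, and put
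$$V=V(\Gamma)=H_X\cap A\subset T .$$

\begin{Lm}\label{red}
\begin{description}
\item{(a)} At most $e^{O(K(x))}$ groups $\Gamma$ have a given type and a given $V$.
\item{(b)} $[T:V]\,|T_s|\,|T_n|^2\le4^rx$.
\end{description}
\end{Lm}

\Pf The group $X/A$ has order at most $120^r$, and so it has $e^{O(r^2)}$ subgroups. By Lemma \ref{lift}, there are $x^{O(1)}e^{O(r^2)}$ possibilities for $H_X$.

Put $N_0=\prod_{p\mid N}p$ and $N_{j+1}=\gcd(N,N_j^2)$. We pass from $H_X$ to $H$ by lifting first through $\prod B_p\to X$, and then through the maps $SL(2,\Z/N_{j+1})\to SL(2,\Z/N_j)$. There are $O(\log\log x)$ steps. At each step the kernel is abelian with three generators, and all the groups have order at most $x^3$. So there are at most $x^9$ choices for the intersection with the kernel, and then at most $x^{21}$ lifts, by Lemma \ref{lift}. Since $\log x\log\log x=o(K(x))$, this proves (a).

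For (b), observe that
$$x\ \ge\ [X:H_X]\prod_p[SL(2,\F_p):B_p]\ \ge\ [A:V]\prod_p[SL(2,\F_p):B_p].$$
For split $p$ we have $|B_p|\le p|A_p|$, so the index of $B_p$ is at least $|T_p|\,[T_p:A_p]$. For non-split $p$ we have $|B_p|\le2|A_p|$, so the index is at least
$$\tfrac12p(p-1)[T_p:A_p]\ \ge\ \tfrac14|T_p|^2[T_p:A_p].$$
Multiplying these gives (b). \qed

\section{Proof of Theorem \ref{scat}}

We begin with the construction. The idea is that the cusps detect only elements with eigenvalues in the prime fields. They therefore see very little of a homomorphism from non-split Cartan subgroups to split ones.

Put $\delta=\sqrt2-1$ and $y=(2\log x)^{1/(1-\delta)}$. Since $\delta<1/2$, the Bombieri--Vinogradov theorem gives
$$\sum_{q\le2y^\delta}\ \max_{(a,q)=1}\Big|\pi(y;q,a)-\frac{\mathrm{li}(y)}{\phi(q)}\Big|=O\big(y/(\log y)^3\big).$$
Average over the primes $q\in[y^\delta,2y^\delta]$. For large $x$, we find one for which each of the classes $\pm1$ mod $q$ contains at least
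$$\frac{y}{2q\log y}\ \ge\ \frac{\log x}{2\log y}$$
primes up to $y$. So we may choose a set ${\cal P}_-$ of $k$ primes $\equiv-1$, and a set ${\cal P}_+$ of $d$ primes $\equiv1$ mod $q$, all at most $y$, where
$$k=\Big\lfloor\frac{\log x}{4\log y}\Big\rfloor,\qquad
d=\Big\lfloor\frac{\log x}{2(1+\delta)\log y}\Big\rfloor .$$
Let $N$ be twice the product of these primes.

For $p\in{\cal P}_-$, identify $\F_p^2$ with $\F_{p^2}$, and let $T_p\subset SL(2,\F_p)$ be the group of elements of norm one. For $p\in{\cal P}_+$, let $T_p=\F_p^*$. In both cases choose a surjection $\chi_p:T_p\to\F_q$. As $q$ is odd, $\chi_p(-1)=0$. Together these give
$$\chi_-:\prod_{{\cal P}_-}T_p\to\F_q^k,\qquad\chi_+:\prod_{{\cal P}_+}T_p\to\F_q^d.$$
For a $d\times k$ matrix $M$ over $\F_q$, let $\Gamma_M$ consist of the $\gamma\in\Gamma(2)$ such that:
\begin{description}
\item{(i)} for $p\in{\cal P}_-$, $\gamma$ reduces to an element $t_p$ of $T_p$;
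\item{(ii)} for $p\in{\cal P}_+$, $\gamma$ reduces to an upper triangular matrix, with upper left entry $a_p$;
\item{(iii)} $\chi_+(a)=M\chi_-(t)$.
\end{description}
These groups are distinct and contain $\pm\Gamma(N)$. They lie in $\Gamma(2)$, so the surfaces are smooth. Their common index is
$$6q^d\prod_{{\cal P}_-}p(p-1)\prod_{{\cal P}_+}(p+1)\ \le\ 6\cdot4^d\,y^{2k+(1+\delta)d}\ \le\ x^{1+o(1)} .$$

The columns $m_\ell$ of $M$ are indexed by the primes $\ell\in{\cal P}_-$. Each such $\ell$ is a unit modulo the primes of ${\cal P}_+$, so that $\chi_+(\ell)\in\F_q^d$ is defined. Call $M$ {\em admissible} if, for each $\ell$, the column $m_\ell$ is not a scalar multiple of any of the vectors $w\chi_+(\ell)$, $w\in\{\pm1\}^d$. In particular $m_\ell\ne0$. This excludes at most $2^dq\le q^d/2$ values for each column. So at least $2^{-k}q^{kd}$ matrices are admissible.

\begin{Lm}
The surfaces $\Gamma_M\backslash\HH^2$, with $M$ admissible, are isoscattering.
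\end{Lm}

\Pf We check the condition of Theorem \ref{crit} at each prime $\ell$.

Suppose first that $\ell\nmid N$. For $p\in{\cal P}_+$, the quotient of $P_p$ by the upper unipotent matrices consists of two copies of $\F_p^*$. A triangular matrix acts on one of them by $a_p$, and on the other by $a_p^{-1}$. It follows that the set of cusps consists of three copies of the disjoint union, over $w\in\{\pm1\}^d$, of the abelian groups
\begin{equation}\label{cusps}
\Big(\prod_{{\cal P}_-}\F_{p^2}^*\times\prod_{{\cal P}_+}\F_p^*\Big)\Big/
\big\{(t,a):w\chi_+(a)=M\chi_-(t)\big\},
\end{equation}
where $t$ ranges over $\prod_{{\cal P}_-}T_p$. The three copies come from $P_2$. The order of (\ref{cusps}) does not depend on $M$, and $\ell$ acts on it by a translation. The only scalars of norm one are $\pm1$, and $\chi_p$ kills them. So $\ell^j$ is trivial in (\ref{cusps}) exactly when
\begin{equation}\label{order}
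\ell^j\equiv\pm1\ \hbox{mod each }p\in{\cal P}_-,\qquad\hbox{and}\qquad j\chi_+(\ell)=0 .
\end{equation}
This does not involve $M$, and so neither does the cycle structure.

For $\ell=2$, the same description holds with one copy instead of three. For $\ell\in{\cal P}_+$, it holds after we delete $\ell$ from ${\cal P}_+$ and delete the corresponding row of $M$.

For $\ell\in{\cal P}_-$, we delete $\ell$ from ${\cal P}_-$, and the equation in (\ref{cusps}) becomes a congruence modulo the line $\F_qm_\ell$. The order of the group is again independent of $M$. The second condition in (\ref{order}) becomes $jw\chi_+(\ell)\in\F_qm_\ell$. By admissibility, this is still equivalent to $j\chi_+(\ell)=0$. \qed

These surfaces have the same area and the same number of cusps, so they are homeomorphic. We have $\log N=O(\log x)$. By Lemma \ref{iso}, the logarithm of the number of isometry classes among them is at least
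$$kd\log q-O(\log x)=\Big(\frac{\delta(1-\delta)}{8(1+\delta)}+o(1)\Big)L(x)
=\Big(\frac{3-2\sqrt2}{8}+o(1)\Big)L(x).$$
Applying this with $x^{1-\varepsilon}$ in place of $x$, for each $\varepsilon>0$, gives the lower bound in Theorem \ref{scat}.

\medskip
We turn to the upper bound, and return to the notation of \S 2. It suffices to consider a family $\cal F$ of isoscattering groups of index at most $x$, all of one type. The first step is to show that the poles nearly determine the split part of $V$.

\begin{Lm}\label{split}
As $\Gamma$ runs over $\cal F$, the group $V(\Gamma)\cap T_s$ takes at most $e^{o(L(x))}$ values.
\end{Lm}

\Pf Put $Y=e^{\sqrt{\log x}}$. Let $S$ be the set of split primes $p\le Y$, and put $T_S=\prod_{p\in S}\F_p^*$ and $E=V\cap T_S$. At most $\sqrt{\log x}$ prime factors of $N$ exceed $Y$. So $V\cap T_s$ is generated by $E$ and at most $\sqrt{\log x}$ further elements, for which there are $e^{o(L(x))}$ choices. It remains to count the possibilities for $E$.

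By Theorem \ref{crit} and Dirichlet's theorem on primes in progressions, the set of $n\in(\Z/N)^*$ which fix some cusp is the same for all $\Gamma\in\cal F$. These are the $n$ such that $\gamma v=nv$ for some $\gamma\in H$ and $v\in P_N$. Keep those which are $\equiv1$ modulo every prime factor of $N$ outside $S$, and let $\cal E$ be their image in $T_S$. Then $\cal E$ depends only on $\cal F$.

Fix a prime $\ell$, and let $E_\ell$ be the $\ell$-part of $E$. We make two claims:
\begin{description}
\item{(a)} If $t\in\cal E$ has $\ell$-power order, then $t^\nu\in wE_\ell$ for some choice of signs $w$.
\item{(b)} Some subgroup of index at most $Y^7$ in $E_\ell$ is contained in $\cal E$.
\end{description}

For (a), take $\gamma$ and $n$ which give rise to $t$. The image of $\gamma^\nu$ in $X$ lies in $V$. Its component at $p\notin S$ has eigenvalue $1$, and so is trivial. Its component at $p\in S$ is $t_p^{\pm\nu}$. This proves (a).

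For (b), let $U$ be a Sylow $\ell$-subgroup of the inverse image of $E_\ell$ in $H$. It maps onto $E_\ell$. Let $\ell^j$ be the exact power of $\ell$ in $N$, and let $U_0$ be the kernel of $U\to SL(2,\Z/\ell^j)$.

Every $\ell$-subgroup of $SL(2,\Z/\ell^j)$ has at most $7$ generators. Indeed, the kernel of reduction mod $\ell$ (mod $4$ if $\ell=2$) is a powerful group with three generators, so its subgroups have three generators (\cite{DDMS}, Chapter 2). An $\ell$-subgroup of the quotient is cyclic or has order at most $16$. Since $E_\ell$ has exponent at most $Y$, the image of $U_0$ therefore has index at most $Y^7$ in $E_\ell$.

Now let $\gamma\in U_0$ have image $t$, and put $t_p=1$ for $p\notin S$. For each prime power $p^i$ exactly dividing $N$, the reduction of $\gamma$ mod $p^i$ has order prime to $p$, and its eigenvalues mod $p$ are $t_p^{\pm1}$. If $t_p\neq\pm1$, Hensel's lemma diagonalizes it. If $t_p=\pm1$, it is the scalar $\pm I$, because its order is prime to $p$. In either case it has a primitive eigenvector whose eigenvalue reduces to $t_p$. By the Chinese remainder theorem, $t\in\cal E$. This proves (b).

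Let $D$ be an $\ell$-subgroup of $T_S$ of the largest order among those contained in $\cal E$. We may choose it independently of $\Gamma$. By (b), $|E_\ell|\le Y^7|D|$. By (a), Lemma \ref{flip} applies in the $\ell$-part of $T_S$. That group is a product of
$$r_\ell=\#\{p\in S:\ell\mid p-1\}$$
cyclic groups. Hence the logarithm of the number of possibilities for $E$ is at most a constant times
$$\sum_\ell r_\ell\big(r_\ell+\sqrt{\log x}\big)\ \le\ \big(r+\sqrt{\log x}\big)\sum_{p\mid N}\omega(p-1),$$
where $\omega$ counts distinct prime factors. Since $\omega(p-1)=o(\log p)$ and $N\le x$, the last sum is $o(\log x)$. Since $r=O(\log x/\log\log x)$, the whole expression is $o(L(x))$. \qed

We will use the following result. Write $s_m(G)$ for the number of subgroups of index at most $m$ in $G$.

\begin{Th}[\cite{GLP}]\label{glp}
Fix an integer $j$. Let $G$ be a product of finite cyclic groups, in which no order occurs more than $j$ times, and suppose that $m|G|\le x$. Then, uniformly as $x\to\infty$,
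$$\log s_m(G)\le\Big(\frac{3-2\sqrt2}{4}+o(1)\Big)L(x).$$
\end{Th}

Fix a value $E'$ of $V\cap T_s$. Fix also the isomorphism classes of the abelian groups $B=V/E'$ and $Q=T/V$, for which there are $x^{O(1)}$ choices. Let $n$ be the number of groups $V(\Gamma)$, $\Gamma\in\cal F$, with these invariants. We claim that
\begin{equation}\label{square}
n^2\le|Q|\cdot s_{|Q|}(T_s\times T_n\times T_n).
\end{equation}
This inequality is the source of the square root.

Put $\overline T=T/E'$. Each $V/E'$ is the kernel of $|\mathrm{Aut}\,Q|$ surjections $\overline T\to Q$. Since $\overline T$ is an extension of $Q$ by $B$,
$$n\,|\mathrm{Aut}\,Q|\le|\Hom(\overline T,Q)|\le|\Hom(B,Q)|\,|\mathrm{End}\,Q| .$$
Modulo its radical, $\mathrm{End}\,Q$ is a product of matrix rings over prime fields, whose sizes add up to the number of cyclic factors of prime power order in $Q$. At least a fraction $2^{-i}$ of the $i\times i$ matrices over a finite field are invertible. So $|\mathrm{End}\,Q|\le|Q|\,|\mathrm{Aut}\,Q|$, and
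\begin{equation}\label{hom}
n\le|Q|\,|\Hom(B,Q)| .
\end{equation}

Now choose for each $V$ a surjection $\kappa_V:\overline T\to Q$ with kernel $V/E'$. For $\eta\in\Hom(B,Q)$, the kernel of $(t,u)\mapsto\kappa_V(t)\eta(u)$ has index $|Q|$ in $\overline T\times B$. Its intersection with $\overline T$ determines $V$, and then it determines $\eta$. Thus
$$n\,|\Hom(B,Q)|\le s_{|Q|}(\overline T\times B).$$
Projection embeds $B$ in $T_n$. By duality, $B$ is also isomorphic to a quotient of $T_n$. Hence $\overline T\times B$ is a quotient of $T_s\times T_n\times T_n$. Together with (\ref{hom}), this proves (\ref{square}).

The cyclic factors of $G=T_s\times T_n\times T_n$ have orders $p-1$, taken once, and $p+1$, taken twice. So no order occurs more than three times. By Lemma \ref{red}(b), $|Q|\,|G|\le4^rx=x^{1+o(1)}$. Theorem \ref{glp} and (\ref{square}) now give
$$\log n\le\Big(\frac{3-2\sqrt2}{8}+o(1)\Big)L(x).$$
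By Lemmas \ref{split} and \ref{red}(a), all the remaining choices contribute a factor $e^{o(L(x))}$. This completes the proof of Theorem \ref{scat}.

\section{Proof of Theorem \ref{spec}}

We first see what the eigenvalues determine.

\begin{Lm}\label{trace}
If $\Gamma_1$ and $\Gamma_2$ contain $\pm\Gamma(N)$ and give isospectral surfaces, then their images in $SL(2,\Z/N)$ have the same set of traces. Moreover, the surfaces are isoscattering.
\end{Lm}

\Pf Write the eigenvalues as $\frac14+\xi_j^2$. We read Selberg's trace formula (\cite{Iw}, Chapter 10) as an expression for the distribution $\sum_j\cos(\xi_jt)$ on $t>0$. The identity, elliptic and parabolic terms are smooth there. The hyperbolic terms give a positive point mass at the length of each closed geodesic.

The remaining term is the Fourier transform of $\varphi_\Gamma'/\varphi_\Gamma$ along the line $\mathrm{Re}\,s=\frac12$. By Theorem \ref{det}, it consists of a smooth function and of point masses at the numbers $2\log n$. The mass at $2\log n$ is a fixed non-zero multiple of the $n$-th coefficient of $Z_\Gamma'/Z_\Gamma$, divided by $n$.

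A hyperbolic element of length $t$ has trace $\pm2\cosh(t/2)\in\Z$, so that $e^{t/2}$ is irrational. The two sets of point masses are therefore disjoint. It follows that the eigenvalues determine $Z_\Gamma$, and also the set of traces of hyperbolic elements of $\Gamma$. Every coset of $\Gamma(N)$ contains a hyperbolic element, so the lemma follows. \qed

For the upper bound, it suffices to consider an isospectral family of groups of one type. Let $\Gamma_0$ be a member for which $D=V(\Gamma_0)$ has the largest order, and let $\Gamma$ be any other member.

Let $t\in D$. By Lemma \ref{trace}, some element $u$ of the image of $\Gamma$ in $X$ has the same trace as $t$ at each prime. The trace of a power is a polynomial in the trace, so the same is true of $u^\nu$ and $t^\nu$. These both lie in $A$. Hence $t^\nu\in wV(\Gamma)$ for some choice of signs $w$.

Lemma \ref{flip}, with $m=1$, now leaves $e^{O(r^2)}$ possibilities for $V(\Gamma)$. By Lemma \ref{red}(a), the family has $e^{O(K(x))}$ members. Notice that this argument uses only the set of lengths of closed geodesics, without multiplicities.

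\medskip
For the lower bound, put $r=\lfloor\log x/(4\log\log x)\rfloor$ and $k=\lfloor r/5\rfloor$. We need two subspaces $C_1,C_2\subset\F_2^r$ of dimension $k$, such that the support of each non-zero vector of $C_1$ meets the support of each non-zero vector of $C_2$. Their existence is a standard fact about intersecting codes (compare \cite{CL}). To see it, take two random linear maps $\F_2^k\to\F_2^r$. The images of a given pair of non-zero vectors have disjoint supports with probability $(3/4)^r$, and $4^k(3/4)^r<1$. So for some pair of maps this never happens, and both maps are then injective.

For each linear map $\lambda:C_1\to\F_2^r/C_2^\perp$, put
$$U_\lambda=\{(u,v)\in\F_2^r\times C_1:\ u+C_2^\perp=\lambda(v)\}\ \subset\ (\F_2^2)^r .$$
These are $2^{k^2}$ distinct subgroups. We claim that the number of elements of $U_\lambda$ with a given support in $\{1,\dots,r\}$ does not depend on $\lambda$.

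For the elements with $v=0$ this is clear. Fix $v\neq0$, and let $I$ be the complement of its support. The support of $(u,v)$ depends only on the restriction of $u$ to $I$. No non-zero vector of $C_2$ is supported in $I$, so restriction maps $C_2^\perp$ onto $\F_2^I$. Hence, as $u$ runs over any coset of $C_2^\perp$, its restriction is uniformly distributed. This proves the claim.

Let $p_1,\dots,p_r$ be the first $r$ primes greater than $3$, and put $G=\prod SL(2,\F_{p_i})$. Each factor contains a quaternion group $Q_8$, and $Q_8/\pm1\cong\F_2^2$. Let $H_\lambda\subset Q_8^r\subset G$ be the inverse image of $U_\lambda$.

The six non-central elements of $Q_8$ have trace zero, and so are conjugate in $SL(2,\F_{p_i})$. Therefore the $G$-conjugacy class of an element of $Q_8^r$ is determined by the set $J$ of its non-central coordinates, together with its signs off $J$. The number of elements of $H_\lambda$ in this class is $2^{|J|}$ times the number of elements of $U_\lambda$ with support $J$. By the claim, $(G,H_\lambda,H_\mu)$ is a Sunada triple for all $\lambda$ and $\mu$.

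As in \cite{BD}, we remove torsion by working inside $\Gamma(2)$. Let $\Gamma_\lambda$ be the inverse image of $H_\lambda$ under the surjection $\Gamma(2)\to G$, and put $N=2p_1\cdots p_r$. Each eigenspace of $\Gamma(N)\backslash\HH^2$ is a finite-dimensional representation of $G$. The dimension of its $H_\lambda$-invariant part is the average of its character over $H_\lambda$, and this does not depend on $\lambda$. So the smooth surfaces $\Gamma_\lambda\backslash\HH^2$ are isospectral.

By the prime number theorem, $N=x^{1/4+o(1)}$. So the index of $\Gamma_\lambda$ is at most $N^3$, which is less than $x$ for large $x$. By Lemma \ref{iso}, we have at least $2^{k^2}N^{-9}\ge e^{cK(x)}$ isometry classes. This completes the proof of Theorem \ref{spec}.

\vskip 12pt
\centerline{\bf REFERENCES}

\begin{description}
\item{\cite{BD}} R. Brooks and O. Davidovich, ``Isoscattering on Surfaces,'' arXiv:math/0205219.

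\item{\cite{BGG}} R. Brooks, R. Gornet, and W. Gustafson, ``Mutually Isospectral Riemann Surfaces,'' Adv.\ Math.\ 138 (1998).

\item{\cite{BL}} M. Belolipetsky and B. Linowitz, ``Counting Isospectral Manifolds,'' Adv.\ Math.\ 321 (2017).

\item{\cite{CL}} G. Cohen and A. Lempel, ``Linear Intersecting Codes,'' Discrete Math.\ 56 (1985).

\item{\cite{DDMS}} J. Dixon, M. du Sautoy, A. Mann, and D. Segal, {\it Analytic Pro-$p$ Groups,} 2nd ed., Cambridge, 1999.

\item{\cite{Di}} L. E. Dickson, {\it Linear Groups,} 1901.

\item{\cite{GLP}} D. Goldfeld, A. Lubotzky, and L. Pyber, ``Counting Congruence Subgroups,'' Acta Math.\ 193 (2004).

\item{\cite{Hu}} M. N. Huxley, ``Scattering Matrices for Congruence Subgroups,'' in {\it Modular Forms} (Durham, 1983), Horwood, 1984.

\item{\cite{Iw}} H. Iwaniec, {\it Spectral Methods of Automorphic Forms,} 2nd ed., AMS, 2002.

\item{\cite{KM}} J. Katz and D. B. McReynolds, ``Isospectral Congruence Manifolds, Spectral Rigidity, and a Converse to Vign\'eras,'' arXiv:2610.39874.

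\item{\cite{La}} H. Larcher, ``The Cusp Amplitudes of the Congruence Subgroups of the Classical Modular Group,'' Illinois J.\ Math.\ 26 (1982).

\item{\cite{LS}} A. Lubotzky and D. Segal, {\it Subgroup Growth,} Birkh\"auser, 2003.

\item{\cite{Re}} A. Reznikov, ``Eisenstein Matrix and Existence of Cusp Forms in Rank One Symmetric Spaces,'' GAFA 3 (1993).

\item{\cite{Se}} J.-P. Serre, {\it Abelian $\ell$-adic Representations and Elliptic Curves,} Benjamin, 1968.

\item{\cite{Su}} T. Sunada, ``Riemannian Coverings and Isospectral Manifolds,'' Ann.\ Math.\ 121 (1985).

\item{\cite{Zel}} S. Zelditch, ``Kuznecov Sum Formulae and Szeg\"o Limit Formulae on Manifolds,'' Comm.\ P.\ D.\ E.\ 17 (1992).
\end{description}

\end{document}
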